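\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Proj{{\mathbb P}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\n{{\mathfrak n}}
\newcommand\m{{\mathfrak m}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fp{{\mathfrak p}}
\newcommand\gout{\g_{\mathrm{out}}}
\newcommand\VV{{\mathbb V}}
\newcommand\II{{\mathbb I}}
\newcommand\MM{{\mathbb M}}
\newcommand\BB{{\mathbb B}}
\newcommand\PP{{\mathcal P}}
\newcommand\HH{{\mathcal H}}
\newcommand\NN{{\mathcal N}}
\newcommand\Adm{{\mathcal A}}
\newcommand\calO{{\mathcal O}}
\newcommand\sfP{{\mathsf P}}
\newcommand\sfQ{{\mathsf Q}}
\newcommand\vac{\boldsymbol{1}}
\newcommand\eps{\varepsilon}
\newcommand\orb{\mathrm{orb}}
\newcommand\trig{\mathrm{trig}}
\DeclareMathOperator\CC{CC}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
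\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\ch{ch}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Factorisation and Smoothing of\\
Orbifold Wess-Zumino-Witten Models\\
at Admissible Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conformal coinvariants of orbifold WZW models on nodal curves are
factorised at admissible level, and the factorisation is shown to
persist when the nodes are smoothed. At fractional level the twists at
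the nodes are assumed to be inner. At positive integer level the result
removes the hypothesis that the orbifold group stabilises a Borel
subalgebra. At fractional level it gives vector bundles in genus one,
and a Verlinde formula for the model attached to the Baxter-Belavin $r$
matrix.
\end{abstract}

\section{Introduction}

The twisted Wess-Zumino-Witten (WZW) model of Kuroki and Takebe
\cite{KT} is the conformal field theory behind the Baxter-Belavin
elliptic $r$ matrix. Takebe \cite[Theorems 4.1 and 5.1]{T1} decomposed
its conformal coinvariants on the degenerate elliptic curve into
orbifold coinvariants, with Verma modules at the two branches of the
node. To carry such a decomposition over to smooth curves one needs
local freeness at the boundary. He proved this in \cite{T2} when the
inserted modules are Weyl modules or are integrable.

For integrable modules, the theory of Tsuchiya, Ueno and Yamada
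\cite{TUY} has since been extended to curves with an action of a finite
group $\Gamma$ by Damiolini \cite{Dam} and by Hong and Kumar \cite{HK}.
Propagation of vacua, factorisation and local freeness at the boundary
are proved in \cite{HK} under the hypothesis that $\Gamma$ stabilises a
Borel subalgebra. Takebe's model violates this hypothesis. Hong and
Kumar ask whether it can be removed, and Deshpande and Mukhopadhyay
\cite{DM} expect so in the remark following their Verlinde formula. See
also \cite{HK2} for a reduction to diagram automorphisms on smooth
curves, and \cite{BP} for split parahoric group schemes.

Less is known for the simple affine vertex algebra $\VV_k$ at a
fractional admissible level. It is neither rational nor $C_2$-cofinite,
so the vector bundle theorem of \cite{DGT} does not apply. Damiolini,
Gibney and Krashen \cite{DGK} reduced the smoothing of untwisted nodes to
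the existence of \emph{strong identity elements}. These do not exist for
the universal affine vertex algebra of $sl_2$ at non-critical level
\cite{Cai}. Alekseev and Liu \cite{AL} constructed them for $\VV_k$ over
the finite dimensional factors of the Zhu algebra, and obtained vector
bundles on $\overline{\mathcal M}_{0,n}$. They caution that such elements
need not exist over the whole Zhu algebra. In genus one the other factors
cannot be avoided. There Shan, Yan and Zhu \cite{SYZ} prove that the
vacuum coinvariants of a quasi-lisse vertex algebra are coherent, and
exclude torsion at the nodal curve when the algebra is rational and
$C_2$-cofinite.

In this paper we construct the identity elements over all factors, for
every simple Lie algebra $\g$ and every admissible level $k$, and we allow
the nodes to be twisted. The twist is arbitrary if $k$ is a positive
integer and inner otherwise. The main result, Theorem~\ref{thm:main}, is
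a factorisation into finitely many summands which holds to all orders in
the smoothing parameter. The genus and the group $\Gamma$ are arbitrary,
and only one module on each component has to be a $\VV_k$-module. It has
three consequences.
\begin{enumerate}
\item At positive integer level, propagation of vacua, factorisation and
local freeness hold on nodal curves for every finite group $\Gamma$.
\item At admissible level, ordinary $\VV_k$-modules give vector bundles
on $\overline{\mathcal M}_{1,n}$, and more generally on the moduli of
$\Gamma$-curves of genus at most one with $\Gamma$ acting by inner
automorphisms.
\item In Takebe's model at admissible level, irreducible modules replace
the Verma modules, and the decomposition computes the coinvariants on
every smooth elliptic curve. This gives a closed formula for their
dimension.
\end{enumerate}

The new step is Proposition~\ref{prop:identity}. We use the
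Bernstein-Gelfand theory of Harish-Chandra bimodules to turn Arakawa's
complete reducibility in category $\calO$ \cite{A2} into a generalised
inverse of the universal Shapovalov matrix. The passage from identity
elements to smoothing is the sewing argument of \cite{TUY,Loo,DGK}.

We recall the representation theory in \S\ref{sec:review} and define the
models in \S\ref{sec:model}. The nodal curve is treated in
\S\ref{sec:fact1} and its smoothing in \S\ref{sec:fact2}. Local freeness
is deduced in \S\ref{sec:free}. Takebe's model is worked out in
\S\ref{sec:example}, and \S\ref{sec:summary} records what remains open.

\subsection*{Notations}

\begin{itemize}
\item $\g$: a complex simple Lie algebra, with dual Coxeter number
$h^\vee$ and invariant form $(\,|\,)$ for which long roots have square
length $2$.
\item $k\ne-h^\vee$: the level of all modules. It is \emph{admissible} if
$k+h^\vee=p/u$ with $p,u$ coprime positive integers, where $p\geq h^\vee$
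if $u$ is prime to the lacing number, and $p$ is at least the Coxeter
number otherwise. Non-negative integers are admissible.
\item $\VV^k$, $\II$, $\VV_k=\VV^k/\II$: the universal affine vertex
algebra, its maximal ideal and its simple quotient. Automorphisms of $\g$
act on $\VV^k$ and preserve $\II$.
\item $W_\fa=W/\fa W$: the coinvariants of a module $W$ over a Lie
algebra $\fa$.
\end{itemize}

\section{Review of twisted affine Lie algebras}
\label{sec:review}

This section collects known facts in the form in which we need them.

Let $\sigma$ be an automorphism of $\g$ with $\sigma^m=1$. Put
$\eps=e^{2\pi i/m}$, and let $\g_n$ be the $\eps^n$-eigenspace of
$\sigma$. The Lie algebra $\hat\g_\sigma$ is spanned by a central element
$\hat k$ and the elements $x[n]=x\otimes t^n$ ($x\in\g_n$), with
\[
 [x[a],y[b]]=[x,y][a+b]+\frac am\,\delta_{a+b,0}\,(x|y)\,\hat k .
\]
We write $\hat\g_\sigma=\n_-\oplus\fl\oplus\n_+\oplus\C\hat k$ according
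to the sign of $n$. The algebra $\fl=\g_0$ is reductive. We grade
$U=U\hat\g_\sigma/(\hat k-k)=\bigoplus U_n$ by $\deg x[n]=n$. A right
$U$-module is regarded as a left $\hat\g_{\sigma^{-1}}$-module of level
$k$, with loop variable $s$, by
\begin{equation}\label{right}
 (x\otimes s^n)\,v=-v\,x[-n].
\end{equation}

A module $M$ is \emph{smooth} if each vector is killed by $U_n$ for
$n\gg0$. A smooth module is \emph{of finite type} if it is generated by a
finite dimensional $(\fl\oplus\n_+)$-stable subspace. These are the
hypotheses of Theorems 4.1 and 5.1 of \cite{T1} respectively.

A smooth module is a twisted $\VV^k$-module \cite{Li}. We write its
vertex operators $Y(a,t)$ as series in $t=w^{1/m}$. For $x\in\g$ with
components $x_n\in\g_n$, we have $Y(x,t)=\sum_n x_n[n]t^{-n-m}$. If $r$
exceeds the conformal weight of $b\in\VV^k$ and $w_i=t_i^m$, then
\begin{gather}
 (w_1-w_2)^r\,[Y(x,t_1),Y(b,t_2)]=0,\label{locality}\\
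 Y(x_{(r-1-j)}b,t)=\frac1{j!}\,\partial_{w_1}^j
 \bigl((w_1-w_2)^rY(x,t_1)Y(b,t_2)\bigr)\Big|_{t_1=t_2=t}
 \label{product}
\end{gather}
for $j\geq0$. See \cite{Bak} for this form of the axioms. The
coefficients of $Y(a,t)v$ ($a\in\II$, $v\in M$) span a submodule $\II M$.
We call $M$ a \emph{$\VV_k$-module} if $\II M=0$.

The submodule $\II M$ is unaffected by a change of coordinate
$t\mapsto t(c_0+c_1t^m+\cdots)$. Indeed, a rescaling multiplies each
homogeneous coefficient of $Y(a,t)$ by a non-zero scalar. A change with
$c_0=1$ is implemented by an operator $\exp(\sum_{n>0}a_nT_n)$, where the
$T_n$ are the Sugawara operators, and this operator is defined because
$M$ is smooth.

Choose a Borel subalgebra $\h_\fl\oplus\n_\fl$ of $\fl$. For
$\lambda\in\h_\fl^*$, let $\Delta(\lambda)$ and $V(\lambda)$ be the Verma
module and the irreducible module of $\fl$, and let $M_\lambda$ and
$\HH_\lambda$ be those of $\hat\g_\sigma$. We call $\lambda$
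\emph{dominant regular} if
$\langle\lambda+\rho_\fl,\alpha^\vee\rangle\notin\Z_{\leq0}$ for all
positive roots $\alpha$ of $\fl$. Put
\[
 \Adm_\sigma=\{\lambda\mid\HH_\lambda\text{ is a $\VV_k$-module}\}.
\]
The main theorem uses the following condition, which holds for $\sigma$
if and only if it holds for $\sigma^{-1}$.
\begin{itemize}
\item[(A)] Either $k$ is a positive integer, or $k$ is admissible and
$\sigma$ is inner.
\end{itemize}

\begin{proposition}\label{prop:known}
Assume \textup{(A)}.

\textup{(i)} The set $\Adm_\sigma$ is finite and its elements are dominant
regular.

\textup{(ii)} Suppose that a $\VV_k$-module is generated by a vector $v$
with $(\n_+\oplus\n_\fl)v=0$. Then it is a direct sum of modules
$\HH_\lambda$, and $v$ is a sum of highest weight vectors.
\end{proposition}

\begin{proof}
Let $k$ be a positive integer. By \cite[\S5]{Li}, the twisted
$\VV_k$-modules with a grading bounded below are the direct sums of
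integrable highest weight modules. This gives (i). Applied to the largest
$\VV_k$-quotient of $U/U(\n_+\oplus\n_\fl)$, it gives (ii).

Let $k$ be admissible and $m=1$. By \cite[Main Theorem]{A2}, highest
weight $\VV_k$-modules are irreducible, and $\Adm_1$ is the finite set of
$\lambda$ for which $\hat\lambda=\lambda+k\Lambda_0$ has these two
properties:
\begin{itemize}
\item[(a)] $\langle\hat\lambda+\hat\rho,\alpha^\vee\rangle\notin\Z_{\leq0}$
for all positive real roots $\alpha$;
\item[(b)] the integral root system of $\hat\lambda$ is conjugate to that
of $k\Lambda_0$ under the extended affine Weyl group.
\end{itemize}
The Zhu algebra of $\VV_k$ acts on $U\g\,v$. By \cite[Theorem 3.4]{AvE}
it is a finite product of primitive quotients of $U\g$. Since
$\Sym\h_\fl$ is finite over the centre of $U\g$ through the
Harish-Chandra homomorphism, $(\Sym\h_\fl)v$ is finite dimensional. By
\cite[Corollary 3.2]{AvE}, a module over the Zhu algebra which is locally
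$\n_\fl$-nilpotent and locally $\h_\fl$-finite is a direct sum of modules
$V(\lambda)$. So $v$ is a sum of highest weight vectors, and (ii)
follows.

An inner $\sigma$ has the form $\eps^{\ad h}$, where $h$ lies in a Cartan
subalgebra $\h$ and $\alpha(h)\in\{0,\dots,m\}$ for all positive roots.
The map
\begin{equation}\label{untwist}
 x_\alpha[n]\mapsto x_\alpha[nm+\alpha(h)],\qquad
 y[n]\mapsto y[nm]+\delta_{n,0}\frac{(h|y)}m\hat k\quad(y\in\h)
\end{equation}
is an isomorphism from the untwisted affine algebra onto $\hat\g_\sigma$.
It takes the standard nilpotent subalgebra to $\n_+\oplus\n_\fl$ for a
suitable $\n_\fl$, and a subset of the simple roots to the simple roots of
$\fl$. On vertex operators it is given by Li's $\Delta$-operator
\cite[\S5]{Li}, which is invertible and preserves $\II$. So it matches the
$\VV_k$-modules on the two sides, and we are reduced to $m=1$. The choice
of $\n_\fl$ is immaterial, since all choices are conjugate under the group
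generated by $\exp\ad\fl$.
\end{proof}

\section{Orbifold WZW model on nodal curves and their smoothings}
\label{sec:model}

Let $\Gamma$ be a finite group acting on $\g$. A \emph{$\Gamma$-curve} is
a projective curve $\Sigma$ with at most nodes, not necessarily
connected, on which $\Gamma$ acts generically freely. We require that the
stabiliser of a node preserve the two branches and act on their tangent
lines by inverse characters.

Fix smooth points $Q_1,\dots,Q_L$ in distinct orbits, and assume that the
union $D$ of these orbits meets every irreducible component. The
stabiliser of a smooth point $P$ is cyclic, of order $m$ say. Its generator
$\sigma$ is chosen to act on a suitable local coordinate by
$t\mapsto\eps t$. Expansion at any $P\in\Gamma Q_i$ identifies the
equivariant $\g$-valued formal Laurent germs along $\Gamma Q_i$ with the
completed twisted loop algebra of $\sigma$. Let $\hat\g^{Q_i}$ be its
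central extension as in \S\ref{sec:review}.

\begin{definition}
A \emph{smooth $\hat\g^D$-module} is a space $M$ with commuting smooth
actions of the algebras $\hat\g^{Q_i}$, for example
$M_1\otimes\dots\otimes M_L$. The Lie algebra
$\gout=(\g\otimes\calO(\Sigma\smallsetminus D))^\Gamma$ acts on it by the
residue theorem. The space of \emph{conformal coinvariants} is
$\CC_\Sigma(M)=M_{\gout}$. Its dual is the space of \emph{conformal
blocks}.
\end{definition}

We write $\II_iM$ for the submodule $\II M$ formed at $Q_i$. It does not
depend on the point of the orbit or on the coordinate. Our condition on
$M$ is the following.
\begin{itemize}
\item[(V)] Over each irreducible component of $\Sigma/\Gamma$ there is a
point $Q_i$ with $\II_iM=0$.
\end{itemize}

Fix a $\Gamma$-stable set of nodes, consisting of $J$ orbits, and let
$\tilde\Sigma$ be the normalisation at these nodes. Choose a node in the
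$j$-th orbit. Let $P_j^+$, $P_j^-$ be its preimages, with coordinates $t$,
$s$ on which a generator $\sigma_j$ of the stabiliser acts by
$(t,s)\mapsto(\eps t,\eps^{-1}s)$. By \eqref{right}, a smooth bimodule
over the algebra $U$ of $\sigma_j$ can be inserted at the pair
$(P_j^+,P_j^-)$. Let $\tilde\g_{\mathrm{out}}$ be the algebra of
equivariant $\g$-valued functions on $\tilde\Sigma$ with poles in $D$ and
in the orbits of the $P_j^\pm$.

Replacing $ts=0$ by $ts=q$ at these nodes gives a flat deformation of
$\Sigma$ over $\C[[q]]$, the \emph{standard smoothing}. See
\cite{Loo} and \cite[\S8]{HK}. Over $R_n=\C[q]/(q^{n+1})$, its algebra
$\gout^{(n)}$ consists of those $f\in\tilde\g_{\mathrm{out}}\otimes R_n$
whose expansions at each pair $P_j^+$, $P_j^-$ have the form
\begin{equation}\label{gluing}
 \sum_{a,b\geq0}f_{ab}\,q^bt^{a-b},\qquad
 \sum_{a,b\geq0}f_{ab}\,q^as^{b-a}\qquad(f_{ab}\in\g_{a-b}).
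\end{equation}
We put $\CC^{(n)}_\Sigma(M)=(M\otimes R_n)_{\gout^{(n)}}$. As
$\Sigma\smallsetminus D$ is affine, $\gout^{(n)}$ maps onto $\gout$.
Hence $\CC_\Sigma^{(n)}(M)$ reduces to $\CC_\Sigma(M)$ modulo $q$.

\section{Factorisation (1)}
\label{sec:fact1}

We begin with the nodal curve itself. The level and the twists are
arbitrary in this section.

\begin{definition}
The \emph{universal Verma modules} are the $(U,U\fl)$-bimodule
$\MM=U/U\n_+$ and the $(U\fl,U)$-bimodule $\MM'=U/\n_-U$. Their cyclic
vectors are denoted by $\vac$. Let $\PP$ and $\PP'$ be their largest
quotients which are $\VV_k$-modules, and put
\[
 \BB_\sigma=\MM\otimes_{U\fl}\MM',\qquad
 B_\sigma=\PP\otimes_{U\fl}\PP' .
\]
The modules $\PP$ and $\PP'$ are graded by $\PP_d=U_{-d}\vac$ and
$\PP'_d=\vac U_d$, which vanish for $d<0$. We write
$\BB=\bigotimes_j\BB_{\sigma_j}$ and $B=\bigotimes_jB_{\sigma_j}$.
\end{definition}

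In Takebe's model $\MM$ is his module $M(0)$. For $\sigma=1$, the
bimodule $B_\sigma$ is the mode transition algebra of $\VV_k$ in the sense
of \cite{DGK}, where the untwisted form of the next theorem can be found.

\begin{theorem}\label{thm:nodal}
If $M$ satisfies \textup{(V)}, then
$v\mapsto v\otimes(\vac\otimes\vac)^{\otimes J}$ induces an isomorphism
\[
 \CC_\Sigma(M)\cong\CC_{\tilde\Sigma}(M\otimes B).
\]
\end{theorem}

\begin{proof}
We first prove the statement with $\BB$ in place of $B$. As in \cite{T1},
the tool is a lemma from \cite[\S A.7]{KL}.

\begin{lemma}\label{lem:KL}
Let a Lie algebra $\fa$ be the sum of subalgebras $\fa_1$ and $\fa_2$. For
an $\fa_2$-module $W$, the natural map
$W_{\fa_1\cap\fa_2}\to(U\fa\otimes_{U\fa_2}W)_{\fa_1}$ is bijective.
\end{lemma}

Take $\fa_1=\tilde\g_{\mathrm{out}}$. Let $\fa_2$ consist of the centre,
all germs along $D$, and the regular germs along the orbits of the
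$P_j^\pm$. Since $\tilde\Sigma\smallsetminus D$ is affine, $\fa_1+\fa_2$
contains all germs at these points. The lemma gives
\[
 \CC_{\tilde\Sigma}(M\otimes\BB)\cong
 \Bigl(M\otimes\bigotimes_jU\fl_j\Bigr)_{\fa_0},\qquad
 \fa_0=(\g\otimes\calO(\tilde\Sigma\smallsetminus D))^\Gamma,
\]
where $f\in\fa_0$ acts on $U\fl_j$ by $y\mapsto f(P_j^+)y-yf(P_j^-)$.
Evaluation maps $\fa_0$ onto $\bigoplus_j(\fl_j\oplus\fl_j)$, and the
preimage of the diagonal is $\gout$. Hence $\bigotimes_jU\fl_j$ is the
$\fa_0$-module induced from the trivial $\gout$-module, and the right hand
side is $M_{\gout}$.

The kernel of $\BB_\sigma\to B_\sigma$ is the sum of the submodules
$\II\BB_\sigma$ formed at $P^+$ and at $P^-$. So the theorem follows from
the next lemma, applied to $\tilde\Sigma$ and $M\otimes\BB$. Its proof is
an equivariant version of the usual construction of correlation functions
\cite{Zhu,FBZ,FS}.

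\begin{lemma}\label{lem:null}
Let $M$ be a smooth $\hat\g^D$-module on a $\Gamma$-curve $\Sigma$.
Suppose that $Q_1$ and $Q_2$ lie over the same irreducible component of
$\Sigma/\Gamma$ and that $\II_1M=0$. Then every conformal block $\psi$
vanishes on $\II_2M$.
\end{lemma}

\begin{proof}
Choose a rational function $w$ on $\Sigma/\Gamma$ with a simple zero at
the image of each $Q_i$. At each $P\in D$ use a coordinate $t$ with
$t^{m_P}=w$, where $m_P$ is the order of the stabiliser. Let $Y_P$ be the
resulting vertex operators on $M$. We claim:
\begin{quote}
For $a\in\VV^k$ and $v\in M$ there is a rational function $F_{a,v}$ on
$\Sigma$ whose expansion at every $P\in D$ is $\psi(Y_P(a,t)v)$.
\end{quote}
This suffices. For $a\in\II$ the expansions along $\Gamma Q_1$ vanish. So
$F_{a,v}$ vanishes on every component meeting $\Gamma Q_1$, and one of
these contains $Q_2$.

The claim is clear for the vacuum. Let $a=x\in\g$. For
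$\phi\in\calO(\Sigma\smallsetminus D)$ we have
\[
 \sum_{P\in D}\Res_P\phi\,\psi(Y_P(x,t)v)\,dw=\psi(fv)=0,\qquad
 f=\sum_{\gamma\in\Gamma}\gamma x\otimes(\phi\circ\gamma^{-1})\in\gout .
\]
By Serre duality, the forms $\psi(Y_P(x,t)v)\,dw$ are the expansions of
one section of the dualising sheaf on $\Sigma\smallsetminus D$. Dividing
by $dw$ gives $F_{x,v}$. Its poles outside $D$ are bounded independently
of $v$.

Now assume the claim for $b$, and let $a=x_{(r-1-j)}b$ as in
\eqref{product}. For $P,P'\in D$ put
\begin{align*}
 G_{P,P'}&=(t_1^{m_P}-t_2^{m_{P'}})^r\,\psi(Y_P(x,t_1)Y_{P'}(b,t_2)v)\\
 &=(t_1^{m_P}-t_2^{m_{P'}})^r\,\psi(Y_{P'}(b,t_2)Y_P(x,t_1)v).
\end{align*}
The two lines agree when $P$ and $P'$ lie in different orbits, because the
operators commute. When $P'=\gamma P$ they agree by \eqref{locality},
since $Y_{P'}(b,t)=Y_P(\gamma^{-1}b,\zeta t)$ for some $\zeta$ with
$\zeta^{m_P}=1$. In particular the powers of both $t_1$ and $t_2$ in
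$G_{P,P'}$ are bounded below.

Arrange all coefficients in a matrix, with rows indexed by $P$ and a power
of $t_1$, and columns by $P'$ and a power of $t_2$. By the first line,
each column is the expansion of a function $\sum_{i\leq r}w^iF_{x,v_i}$.
These functions have uniformly bounded poles, both in $D$ and outside it.
They therefore span a finite dimensional space, with basis $f_1,\dots,f_e$
say. Thus $G=\sum_if_i\otimes g_i$, where each $g_i$ is a finite linear
combination of rows. By the second line and the claim for $b$, each row is
the expansion of a rational function, and hence so is each $g_i$. By
\eqref{product}, we may take
$F_{a,v}=\frac1{j!}\sum_i(\partial_w^jf_i)\,g_i$.
\end{proof}

Theorem~\ref{thm:nodal} is now proved.
\end{proof}

\begin{corollary}[Propagation of vacua]\label{cor:prop}
Let $M$ satisfy \textup{(V)}, let $Q\notin D$ be a smooth point, and let
$W$ be a module over the algebra $\fl$ at $Q$. Then
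\[
 \CC_\Sigma\bigl(M\otimes(\PP\otimes_{U\fl}W)\bigr)\cong(M\otimes W)_{\gout},
\]
where $\gout$ acts on $W$ by evaluation at $Q$. In particular, inserting
$\VV_k$ at a free orbit does not change the coinvariants.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:KL} gives this for $\MM\otimes_{U\fl}W$, and
Lemma~\ref{lem:null} replaces $\MM$ by $\PP$.
\end{proof}

\section{Factorisation (2)}
\label{sec:fact2}

Under condition (A), the factorisation becomes a finite sum and extends
to the standard smoothing.

\begin{theorem}\label{thm:main}
Let $M$ be a smooth $\hat\g^D$-module satisfying \textup{(V)}, and assume
\textup{(A)} for $\sigma_1,\dots,\sigma_J$.

\textup{(i)} The isomorphism of Theorem~\ref{thm:nodal} lifts to compatible
isomorphisms of $R_n$-modules
\[
 \CC^{(n)}_\Sigma(M)\cong\CC_{\tilde\Sigma}(M\otimes B)\otimes R_n
 \qquad(n\geq0).
\]

\textup{(ii)} For $\sigma=\sigma_j$, the bimodule $B_\sigma$ is a finite
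direct sum indexed by the central characters of the modules $V(\lambda)$,
$\lambda\in\Adm_\sigma$. If $k$ is a positive integer or $\fl$ is abelian,
then
\begin{equation}\label{Bsum}
 B_\sigma\cong\bigoplus_{\lambda\in\Adm_\sigma}\HH_\lambda\otimes\HH_\lambda^*,
\end{equation}
where $\HH_\lambda^*$ is the graded dual of $\HH_\lambda$.
\end{theorem}

Most of the work lies in the following statement about a single node.

\begin{proposition}\label{prop:identity}
Assume \textup{(A)}. There are elements
$e_d\in\PP_d\otimes_{U\fl}\PP'_d$ $(d\in\Z)$ such that
$e_0=\vac\otimes\vac$ and
\begin{equation}\label{strong}
 y\,e_d=e_{d-n}\,y\qquad(y\in U_n,\ d,n\in\Z).
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be the centre of $U\fl$. For a character $\chi$ of $Z$ with kernel
$\m_\chi$, let $\mathrm{HC}_\chi$ be the category of finitely generated
$U\fl$-bimodules $X$ with $X\m_\chi=0$ on which the adjoint action is
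locally finite and semisimple. We use the theorem of Bernstein and Gelfand
\cite[Theorem 5.9]{BG}:
\begin{quote}
If $\lambda$ is dominant regular with central character $\chi$, then the
functor $F_\lambda(X)=X\otimes_{U\fl}\Delta(\lambda)$ from
$\mathrm{HC}_\chi$ to category $\calO$ is exact and fully faithful.
\end{quote}
It is stated there for semisimple algebras. The centre of $\fl$ only adds
a grading on both sides.

We need two lemmas. The first is a standard consequence of the character
formula.

\begin{lemma}\label{lem:ss}
If $\lambda$ is dominant regular and $E$ is a finite dimensional
semisimple $\fl$-module, then $E\otimes V(\lambda)$ is semisimple.
\end{lemma}

\begin{proof}
Let $W_\lambda$ be the integral Weyl group. We have
$\ch V(\lambda)=\sum_{w\in W_\lambda}\det(w)\ch\Delta(w\cdot\lambda)$
(see \cite[Theorem 1]{KW}). Since $\ch E$ is Weyl invariant,
\[
 \ch(E\otimes V(\lambda))=\sum_\nu\sum_{w\in W_\lambda}
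 \det(w)\ch\Delta(w\cdot(\lambda+\nu)),
\]
where $\nu$ runs over the weights of $E$ with multiplicity. As
$W_{\lambda+\nu}=W_\lambda$, each inner sum is $0$ or $\pm\ch V(\mu)$ with
$\mu$ dominant regular. So all composition factors have dominant highest
weights. A block of $\calO$ contains only one such irreducible module, and
irreducible modules have no self-extensions in $\calO$.
\end{proof}

The degree zero part $A=\PP_0$ is a quotient bimodule of $U\fl$, hence a
quotient algebra. For any $\fl$-module $W$, the module
$\PP\otimes_{U\fl}W$ is the largest $\VV_k$-quotient of
$\MM\otimes_{U\fl}W$, and its degree zero part is $A\otimes_{U\fl}W$. So
Proposition~\ref{prop:known} has two consequences.
\begin{itemize}
\item[(P1)] $\PP\otimes_{U\fl}\Delta(\lambda)=\HH_\lambda$ for
$\lambda\in\Adm_\sigma$.
\item[(P2)] If $W$ is a quotient of $U\fl/U\fl\,\n_\fl$, then
$A\otimes_{U\fl}W$ is a direct sum of modules $V(\lambda)$ with
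$\lambda\in\Adm_\sigma$.
\end{itemize}
Let $\Xi$ be the set of central characters of these $V(\lambda)$. The
second lemma extends part of \cite[Theorem 3.4]{AvE} to twisted modules.
As there, we use a first order deformation of a Verma module.

\begin{lemma}\label{lem:centre}
$A=\prod_{\chi\in\Xi}A_\chi$, where $A_\chi=A/\m_\chi A$.
\end{lemma}

\begin{proof}
The image $\bar Z$ of $Z$ in $A$ is the space of $\ad\fl$-invariants. So
it is a direct summand of the $Z$-module $A$. If $\chi$ is a character of
$\bar Z$, then $\m_\chi A\ne A$. By Duflo's theorem that every primitive
ideal is the annihilator of some $V(\lambda)$, there is a $\lambda$ such
that $V(\lambda)$ is an $A/\m_\chi A$-module. By (P2), $\chi\in\Xi$. Hence
$\bar Z$ is finite dimensional, with spectrum $\Xi$. It remains to prove
$\m A=\m^2A$ for $\m=\m_\chi$, $\chi\in\Xi$. Taking invariants then shows
that $\bar Z$ is reduced.

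Choose $\lambda\in\Adm_\sigma$ with central character $\chi$. Let
$\Delta_2$ be induced from the module $\Sym\h_\fl/\m_\lambda^2$ over the
Borel subalgebra, where $\m_\lambda$ is the maximal ideal of $\lambda$.
Since $\lambda$ is regular, the Harish-Chandra homomorphism identifies
$Z/\m^2$ with $\Sym\h_\fl/\m_\lambda^2$. Thus $\Delta_2$ is free over
$Z/\m^2$, and $\Delta_2/\m\Delta_2=\Delta(\lambda)$.

Put $C_i=U\fl/\m^iU\fl$. By Kostant's theorem $C_2$ is free over $Z/\m^2$.
So a free $C_2$-resolution of $\Delta_2$ stays exact modulo $\m$, and
\[
 \Tor_1^{C_2}(A_\chi,\Delta_2)=\Tor_1^{C_1}(A_\chi,\Delta(\lambda))=0.
\]
The last equality holds because $C_1\to A_\chi$ is a surjection in
$\mathrm{HC}_\chi$ and $F_\lambda$ is exact. Therefore
$F_\lambda(\m A/\m^2A)$ injects into $A\otimes_{U\fl}\Delta_2$, with image
$\m(A\otimes_{U\fl}\Delta_2)$. This image is zero, because
$A\otimes_{U\fl}\Delta_2$ is killed by $\m^2$ and is semisimple by (P2).
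Since $F_\lambda$ is faithful, $\m A=\m^2A$.
\end{proof}

We have $\PP=U\n_-\cdot\PP_0$. So $\PP$ is a right $A$-module, and
$\PP=\bigoplus_{\chi\in\Xi}\PP^\chi$ with $\PP^\chi=\PP A_\chi$. The next
step is to show, for $d\geq0$, that
\begin{equation}\label{unit}
 \text{some element of $U_{-d}\,U_d$ acts as the identity on $\PP_d$.}
\end{equation}
Fix $\chi\in\Xi$ and a weight $\lambda\in\Adm_\sigma$ with this central
character. Put $E=(U\n_-)_{-d}$ and $E'=(U\n_+)_d$. These are finite
dimensional semisimple $\fl$-modules. Consider the morphisms in
$\mathrm{HC}_\chi$
\[
 E\otimes A_\chi\xrightarrow{\ \pi\ }\PP_d^\chi
 \xrightarrow{\ \iota\ }\Hom(E',A_\chi)=E'^*\otimes A_\chi,
\]
where $\pi(a\otimes c)=ac$ and $\iota(v)(b)=bv$. On the outer terms the
left action of $\fl$ is the tensor product action, and the right action is
on $A_\chi$. The composite $\iota\pi$ is the Shapovalov matrix. By (P1),
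the functor $F_\lambda$ turns these maps into
\[
 E\otimes V(\lambda)\longrightarrow(\HH_\lambda)_d
 \longrightarrow E'^*\otimes V(\lambda).
\]
The first map is surjective. The second is injective: a vector in its
kernel generates a submodule of the irreducible module $\HH_\lambda$ with
no component of degree zero. Both outer terms are semisimple by
Lemma~\ref{lem:ss}, so both maps split. Since $F_\lambda$ is fully
faithful, there is a morphism
$\vartheta:E'^*\otimes A_\chi\to E\otimes A_\chi$ with
$\pi\vartheta\iota=\mathrm{id}$.

Take bases $a_i$ of $E$ and $b_j$ of $E'$, and write
$\vartheta(b_j^*\otimes1)=\sum_ia_i\otimes c_{ij}^\chi$. Because
$\vartheta$ is right $A_\chi$-linear, the identity
$\pi\vartheta\iota=\mathrm{id}$ says
\[
 v=\sum_{i,j}a_i\,c_{ij}^\chi\,b_jv\qquad(v\in\PP_d^\chi).
\]
By Lemma~\ref{lem:centre}, there are $c_{ij}\in U\fl$ with image
$c_{ij}^\chi$ for every $\chi$. The element $\sum a_ic_{ij}b_j$ proves
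\eqref{unit}.

Write this element as $z_d=\sum_ia_{d,i}b_{d,i}$, with $a_{d,i}\in U_{-d}$
and $b_{d,i}\in U_d$. Applying \eqref{unit} to $\sigma^{-1}$ and using
\eqref{right}, we get an element $z'_d=\sum_ja'_{d,j}b'_{d,j}$ of the same
form which acts as the identity on $\PP'_d$ from the right. For $d=0$ we
take $1\cdot1$ in both cases. Put
\[
 e_d=\sum_ia_{d,i}\vac\otimes\vac b_{d,i},\qquad
 e'_d=\sum_ja'_{d,j}\vac\otimes\vac b'_{d,j},
\]
and $e_d=0$ for $d<0$.

An element of $U_0$ acts on both cyclic vectors through its projection to
$U\fl$ along $U_0\cap U\n_+=U_0\cap\n_-U$. Hence
$az\vac\otimes\vac b=a\vac\otimes\vac zb$ for $z\in U_0$ and $a,b\in U$.
Let $y\in U_n$ and suppose $d\geq0$ and $d-n\geq0$. Then
$b_{d-n,i}\,y\,a'_{d,j}\in U_0$, and so
\begin{align*}
 y\,e'_d=z_{d-n}\,y\,e'_d
 &=\sum_{i,j}a_{d-n,i}\,(b_{d-n,i}\,y\,a'_{d,j})\vac\otimes\vac b'_{d,j}\\
 &=\sum_{i,j}a_{d-n,i}\vac\otimes\vac(b_{d-n,i}\,y\,a'_{d,j})\,b'_{d,j}
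 =e_{d-n}\,y\,z'_d=e_{d-n}\,y .
\end{align*}
The case $y=1$ gives $e'_d=e_d$, and \eqref{strong} follows. If $d<0$ or
$d-n<0$, both sides of \eqref{strong} vanish for reasons of degree.
\end{proof}

To illustrate the construction, let $\g=sl_2$, $m=1$ and $d=1$, and let
$\lambda$ be a non-integral Dynkin label. On the summands $V(\lambda+2)$,
$V(\lambda)$, $V(\lambda-2)$ of $\g\otimes V(\lambda)$, the Shapovalov
matrix has eigenvalues $k-\lambda$, $k+2$, $k+\lambda+2$. For $k=-4/3$ and
$\lambda=-2/3$ these are $-2/3$, $2/3$, $0$. The third summand vanishes in
$\HH_\lambda$, and $\vartheta$ inverts the matrix on the other two.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) At each node put $e(q)=\sum_de_dq^d$. By \eqref{right}, the terms
indexed by $(a,b)$ in \eqref{gluing} together send $e(q)$ to
\[
 q^bf_{ab}[a-b]\,e(q)-q^ae(q)\,f_{ab}[a-b].
\]
This is zero by \eqref{strong}. Modulo $q^{n+1}$ only finitely many terms
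of \eqref{gluing} act non-trivially, so every $f\in\gout^{(n)}$ kills
$e(q)$. Hence $v\mapsto v\otimes\bigotimes_je(q)$ induces an $R_n$-linear
map
\[
 \Phi_n:\CC_\Sigma^{(n)}(M)\longrightarrow
 \CC_{\tilde\Sigma}(M\otimes B)\otimes R_n .
\]
It is bijective modulo $q$ by Theorem~\ref{thm:nodal}. As $q$ is
nilpotent, $\Phi_n$ is surjective. Its target is free, so it splits. Its
kernel $K$ therefore satisfies $K=qK$, and is zero.

(ii) The decomposition is
$B_\sigma=\bigoplus_\chi\PP^\chi\otimes_{U\fl}\PP'$. In the two special
cases each $V(\lambda)$, $\lambda\in\Adm_\sigma$, is finite dimensional,
and $\lambda$ is determined by $\chi$. Let $K$ be the kernel of the
surjection $A_\chi\to\End V(\lambda)$. Then $F_\lambda(K)$ injects into
$F_\lambda(A_\chi)=V(\lambda)$ with image zero, so $K=0$. It follows from
(P1) that $\PP^\chi=\HH_\lambda\otimes V(\lambda)^*$.

Finally, $V(\lambda)^*\otimes_{U\fl}\PP'$ is the largest $\VV_k$-quotient
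of a highest weight $\hat\g_{\sigma^{-1}}$-module. It maps onto
$\HH_\lambda^*$, since the contragredient of a $\VV_k$-module is a
$\VV_k$-module. This map is bijective by Proposition~\ref{prop:known}.
\end{proof}

\section{Local freeness}
\label{sec:free}

We now pass from the formal smoothing to algebraic families. The moduli
stack of pointed $\Gamma$-curves is smooth (see \cite{BR} and
\cite[\S8]{HK}). Let $S$ be a small smooth irreducible affine chart, with
a point $o$ corresponding to $(\Sigma,Q_1,\dots,Q_L)$, and with coordinates
chosen along the marked sections.

As usual for stable curves, we insert $\VV_k$ at auxiliary general free
orbits. We take at least one on each component, and enough that their
union $D'$ satisfies $H^1(\Sigma,\calO(D'))=0$. Under (V) this does not
change the coinvariants of any fibre, by Corollary~\ref{cor:prop}. The
\emph{sheaf of conformal coinvariants} is
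$\mathcal C=(M\otimes\calO_S)_{\gout}$, where $M$ and $\gout$ now include
the auxiliary points and refer to the family $\Sigma_S\to S$. Its formation
commutes with base change.

\begin{theorem}\label{thm:free}
Let $M_1,\dots,M_L$ be of finite type and satisfy \textup{(V)}. Assume one
of the following.
\begin{enumerate}
\item $k$ is a positive integer.
\item $k$ is admissible, $\Sigma$ is connected of arithmetic genus at most
one, and the stabilisers of its nodes act on $\g$ by inner automorphisms.
\end{enumerate}
Then $\mathcal C$ is locally free of finite rank near $o$.
\end{theorem}

\begin{proof}
We first show that $\mathcal C$ is coherent. Let $\fa$ be the
$\calO_S$-Lie algebra of Laurent germs at all marked orbits, and $\fa_+$ the
subalgebra of regular germs. Then
\[
 \mathcal E:=\fa/(\fa_++\gout)=H^1(\Sigma_S,\g\otimes\calO)^\Gamma .
\]
Let $V$ be the tensor product of the finite dimensional generating
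subspaces of the $M_i$ and of the auxiliary vacuum vectors. Filter
$M\otimes\calO_S$ by the number of elements of $\fa$ applied to $V$. The
algebra $\fa_+$ preserves each step. So $\gr\mathcal C$ is a quotient of
$V\otimes\Sym\mathcal E$.

Let $\mathcal J\subset\Sym\g$ be the kernel of the map
$x_1\cdots x_r\mapsto x_1[-1]\cdots x_r[-1]\vac$ to
$\VV_k/t^{-2}\g[t^{-1}]\VV_k$. Its zero set is $\{0\}$ if $k$ is a positive
integer, and consists of nilpotent elements if $k$ is admissible \cite{A1}.
An element of $\mathcal J$ of degree $r$ gives a vector of conformal weight
$r$ in $t^{-2}\g[t^{-1}]\VV_k$. Such a vector is a combination of monomials
of length less than $r$. Hence $\gr\mathcal C$ is a quotient of
$V\otimes(\Sym\mathcal E/\mathcal J')$, where $\mathcal J'$ is the ideal
generated by one copy of $\mathcal J$ for each auxiliary orbit. By the
choice of $D'$, the elements $x[-1]$ at these orbits generate $\mathcal E$.
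This proves coherence in case 1. In genus zero it is immediate, as
$\mathcal E=0$.

In genus one, let $\eta$ generate the sections of the relative dualising
sheaf. Define a character $\xi$ of $\Gamma$ by
$\gamma^*\eta=\xi(\gamma)\eta$, and put
$\fp=\{y\in\g\mid\gamma y=\xi(\gamma)y\text{ for all }\gamma\}$. Serre
duality gives $\Sym\mathcal E=\C[\fp]\otimes\calO_S$. At an auxiliary point
where $\eta\ne0$, the class of $x[-1]$ is the function $(x|\cdot)$ times a
unit independent of $x$. Moreover the constants $\g^\Gamma\subset\gout$
preserve the filtration. So $\gr\mathcal C$ is a quotient of
\[
 (V\otimes\mathcal R)_{\g^\Gamma}\otimes\calO_S,\qquad
 \mathcal R=\C[\fp]/(\mathcal J|_\fp).
\]
By Hilbert's finiteness theorem for the reductive group with Lie algebra
$\g^\Gamma$, the first factor is finitely generated over the ring of
invariants of $\mathcal R$.

If $y\in\fp$ is nilpotent, there is an $h\in\g$ with $[h,y]=2y$. The average
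of $h$ over $\Gamma$ lies in $\g^\Gamma$ and has the same property. So
homogeneous invariants of positive degree vanish at $y$. They are
therefore nilpotent in $\mathcal R$, and the ring of invariants is finite
dimensional. Thus $\mathcal C$ is coherent.

Over the open set $S^\circ$ of smooth curves, $\mathcal C$ is locally free
by the usual argument \cite{TUY,KT,HK}. A local vector field on $S^\circ$
lifts to a $\Gamma$-invariant vector field on the complement of the marked
orbits. Through the Sugawara operators it acts on $M\otimes\calO_S$ and
normalises $\gout$. So it lifts to $\mathcal C$, and a coherent sheaf to
which all vector fields lift is locally free.

The standard smoothing of all nodes of $\Sigma$ gives an arc
$\operatorname{Spec}\C[[q]]\to S$ through $o$, with generic point in
$S^\circ$. The pull-back of $\mathcal C$ is a finitely generated
$\C[[q]]$-module with truncations $\CC^{(n)}_\Sigma(M)$. Here a change of
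coordinates which is trivial modulo $q$ is absorbed by Sugawara operators.
The truncations are free by Theorem~\ref{thm:main}, so the pull-back is
free. Hence the fibre of $\mathcal C$ at $o$ has dimension equal to the
generic rank. Since $S$ is integral, $\mathcal C$ is free near $o$.
\end{proof}

For integrable modules, Corollary~\ref{cor:prop}, Theorem~\ref{thm:nodal}
with \eqref{Bsum}, and case 1 give Theorems A, B and D of \cite{HK} for
nodal curves, with no hypothesis on $\Gamma$.

For trivial $\Gamma$, case 2 gives vector bundles on
$\overline{\mathcal M}_{1,n}$. As an example, insert only $\VV_k$. By
Lemmas~\ref{lem:KL} and \ref{lem:null} and Corollary~\ref{cor:prop}, the
fibre at the nodal cubic is
\[
 (\PP\otimes_{U\g}\MM')_{\g[t,t^{-1}]}\cong A/[\g,A]\cong\bar Z .
\]
So on every elliptic curve the coinvariants of $\VV_k$ have dimension
$|\Xi|$, the number of classes in $\Adm_1$ under the dot action of the Weyl
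group.

\section{Example (case of the Baxter-Belavin twist)}
\label{sec:example}

Let $\g=sl_N$ and $\eps=e^{2\pi i/N}$, and let $\h$ be the diagonal Cartan
subalgebra. Put $\gamma=\operatorname{diag}(1,\eps^{-1},\dots,\eps^{1-N})$
and $\beta=\sum_{i\in\Z/N}E_{i,i+1}$. They generate an action of
$\Gamma=(\Z/N)^2$ on $\g$. Since they act irreducibly on $\C^N$, no Borel
subalgebra is $\Gamma$-stable.

The three models of \cite{T1} use $\g$-valued functions with
$f(\eps t)=\Ad\gamma(f(t))$. On $\Proj^1$ this condition defines
$\CC_\orb$. Adding $f(\infty)=\Ad\beta(f(0))$ defines $\CC_\trig$. This is
$\CC_\Sigma$ for a cycle $\Sigma$ of $N$ projective lines, which has
arithmetic genus one. Its smoothing is the elliptic model $\CC_E$, given by
\begin{equation}\label{ell}
 f(q^{-1}t)=\Ad\beta(f(t)),\qquad 0<|q|<1.
\end{equation}
At the node we have $\sigma=\Ad\gamma$, $m=N$ and $\fl=\h$.

Let $k+N=p/u$ be admissible, and put $\ell=p-N$. Denote the weight and root
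lattices by $\sfP$ and $\sfQ$, the fundamental weights by $\varpi_j$, and the
set of dominant weights of level at most $\ell$ by $\sfP_\ell$. Then
$\Adm_1\cap\sfP=\sfP_\ell$. We write $\HH(\nu)$ for the untwisted irreducible
module of level $k$ with highest weight $\nu\in\sfP_\ell$. For
$\mu\in\h^*$ put $c\mu=\mu\circ\Ad\beta^{-1}$.

\begin{theorem}\label{thm:BB}
\textup{(i)} If $M_1,\dots,M_L$ are smooth and one of them is a
$\VV_k$-module, then
\[
 \CC_\trig(M)\cong\bigoplus_{\mu\in\Adm_\sigma}
 \CC_\orb(\HH_\mu\otimes M\otimes\HH_{c\mu}^*).
\]
If the $M_i$ are also of finite type, then $\CC_E(M)$ has the same finite
dimension for every elliptic curve and every position of the points.

\textup{(ii)} Let $M_i=\HH(\nu_i)$ with $\nu_i\in\sfP_\ell$. If
$\gcd(u,N)>1$, then $\CC_E(M)=0$. Otherwise let $0<r<N$ satisfy
$ru\equiv1\bmod N$. Then
\begin{equation}\label{verlinde}
 \dim\CC_E(M)=\sum_{\eta\in\sfP_\ell}e^{2\pi i(\varpi_r|\eta)}
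 \prod_{j=1}^L\tr_{V(\nu_j)}e^{2\pi i(\eta+\rho)/p}.
\end{equation}
\end{theorem}

If \eqref{ell} is replaced by $f(qt)=\Ad\beta(f(t))$, which is the
convention of \cite[\S2]{T1} with $t=e^{2\pi iz/N}$, then $r$ is replaced by
$N-r$.

\begin{proof}
The quotient $\Sigma/\Gamma$ is irreducible, so (V) holds. Transport by
$\beta$ turns $\HH_\mu^*$ at the second branch of the node into
$\HH_{c\mu}^*$ at $\infty$. Thus (i) follows from Theorems~\ref{thm:main}
and \ref{thm:free}, since the family of these pointed curves is connected.

For (ii), define matrices indexed by $\Adm_\sigma$ by
\[
 \NN(M)_{\mu\mu'}=\dim\CC_\orb(\HH_\mu\otimes M\otimes\HH_{\mu'}^*),
 \qquad\NN_\nu=\NN(\HH(\nu)).
\]
Degenerate $\Proj^1$ to a chain of lines joined at fixed points, with one
marked orbit on each line. Theorems~\ref{thm:main} and \ref{thm:free} give
$\NN(M)=\NN_{\nu_1}\cdots\NN_{\nu_L}$.

Next let two marked points move onto a rational tail, attached along a
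free orbit. We claim that this gives
\begin{equation}\label{fusion}
 \NN_\nu\NN_{\nu'}=\sum_{\nu''\in\sfP_\ell}n_{\nu\nu'}^{\nu''}\NN_{\nu''},
 \qquad
 n_{\nu\nu'}^{\nu''}=
 \dim\CC_{\Proj^1}(\HH(\nu)\otimes\HH(\nu')\otimes\HH(\nu'')^*).
\end{equation}
The argument is that of the restricted factorisation in \cite{AL}. By
Theorem~\ref{thm:nodal}, the tail can be replaced by the module
$\PP\otimes_{U\g}W$, where
$W=\CC_{\Proj^1}(\HH(\nu)\otimes\HH(\nu')\otimes\PP')$. By
Lemma~\ref{lem:KL}, $W$ is a quotient of $V(\nu)\otimes V(\nu')$. The module
$\PP\otimes_{U\g}V(\nu'')$ is $\HH(\nu'')$ for $\nu''\in\sfP_\ell$, and is
zero for other dominant $\nu''$. For $\nu''\in\sfP_\ell$, the multiplicity
$\dim V(\nu'')^*\otimes_{U\g}W$ equals $n_{\nu\nu'}^{\nu''}$. This proves
\eqref{fusion}.

\begin{lemma}\label{lem:pieri}
Let $\nu\in\sfP_\ell$ be zero or fundamental. Then $(\NN_\nu)_{\mu\mu'}$ is
the multiplicity of the weight $\mu'-\mu$ in $V(\nu)$. The same holds for
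$n_{\mu\nu}^{\mu'}$ when $\mu,\mu'\in\sfP_\ell$.
\end{lemma}

\begin{proof}
The two cases have the same proof. By Lemma~\ref{lem:null}, we may replace
$\HH(\nu)$ by its Weyl module and $\HH_{\mu'}^*$ by the right Verma module.
If a Verma module $M_\eta$ is then inserted at $0$, Lemma~\ref{lem:KL}
identifies the coinvariants with the weight space of $V(\nu)$ of weight
$\mu'-\eta$, as in \cite[\S6]{T1}.

Write $\hat\mu$ and $\hat\mu'$ for the affine highest weights, using
\eqref{untwist}. By \cite{KW}, the kernel of $M_\mu\to\HH_\mu$ is generated
by singular vectors of weights $\mu-n\bar\alpha$. Here $\alpha$ is a
positive integral real root with finite part $\bar\alpha$, and
$n=\langle\hat\mu+\hat\rho,\alpha^\vee\rangle\geq1$. By right exactness, it
suffices to show that $\mu'-\mu$ and $\mu'-\mu+n\bar\alpha$ cannot both be
weights of $V(\nu)$. If they were, then $n=1$ and
$(\mu'-\mu|\bar\alpha)=-1$, because $V(\nu)$ is minuscule. This would give
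$\langle\hat\mu'+\hat\rho,\alpha^\vee\rangle=0$, contrary to property (a) in
\S\ref{sec:review}.
\end{proof}

We now describe $\Adm_\sigma$. In \eqref{untwist} we have $h=\rho$. The
real root $\alpha+n\delta$ is positive exactly when
$n+(\rho|\alpha)/N>0$, and $\hat\mu+\hat\rho$ takes the value
$(\mu|\alpha)+\frac pu\bigl(n+(\rho|\alpha)/N\bigr)$ on its coroot.
Property (b) says that
\[
 \mu=a-\frac pu\,b,\qquad a\in\sfP,\quad b\in\frac\rho N+\sfP,
\]
and $b$ is unique modulo $u\sfP$. The integral roots are those with
$n+(\rho|\alpha)/N=(b|\alpha)+uj$ for some $j\in\Z$, and the value on such a
root is $(a|\alpha)+pj$. So property (a) says that $a/p$ and $b/u$ lie in
the same open alcove.

Thus $\Adm_\sigma$ is the disjoint union of subsets $\Adm^b$ indexed by $b$
modulo $u\sfP$. Let $w\in S_N\ltimes\sfQ$ carry the fundamental alcove to
the alcove of $b/u$. Setting $a=p\,w((\eta+\rho)/p)$ identifies
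$\sfP_\ell$ with $\Adm^b$.

Let $N_\nu$ be the fusion matrices of $sl_N$ at the integer level $\ell$.
We use the following standard facts \cite[Chapters 14 and 16]{DMS}. The
fusion ring is generated by the fundamental weights in $\sfP_\ell$, whose
matrices are given by the rule in Lemma~\ref{lem:pieri}. The $N_\nu$ have
joint eigenvalues $\tr_{V(\nu)}e^{2\pi i(\eta+\rho)/p}$ ($\eta\in\sfP_\ell$).
The matrix $N_{\ell\varpi_r}$ is the permutation given by the symmetry of
the fundamental alcove of class $r$ in $\sfP/\sfQ=\Z/N$, and its
eigenvalues are $e^{2\pi i(\varpi_r|\eta)}$.

The linear part of $w$ permutes the weights of each $V(\nu)$. So
Lemma~\ref{lem:pieri} gives $\NN_\nu=\bigoplus_bN_\nu$ when $\nu$ is zero or
fundamental. By \eqref{fusion} and the second half of the lemma, this holds
for all $\nu\in\sfP_\ell$.

By (i), the dimension is $\sum_\mu\NN(M)_{\mu,c\mu}$. The map $c$ sends
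$\Adm^b$ to $\Adm^{cb}$, so only those $b$ contribute for which
\[
 cb-b=u\xi\qquad\text{with }\xi\in\sfP .
\]
A direct computation shows that $(c\rho-\rho)/N$ is the lowest weight of
$\C^N$. Hence $cb-b$ has class $1$ in $\sfP/\sfQ$. If $\gcd(u,N)>1$, there is
no solution. If $\gcd(u,N)=1$, then $c-1$ is invertible on $\sfP/u\sfP$,
because its determinant is $\pm N$. So there is exactly one solution $b$
modulo $u\sfP$, and $\xi$ has class $r$.

On this $\Adm^b$, the map $c$ acts on $a/p$ by $y\mapsto cy-\xi$. That affine
map fixes $b/u$, so it is the symmetry of class $-r$ of the alcove of $b/u$.
Therefore
\[
 \dim\CC_E(M)=\tr\bigl(N_{\nu_1}\cdots N_{\nu_L}N_{\ell\varpi_r}\bigr),
\]
which is \eqref{verlinde}.
\end{proof}

For example, $\CC_E(\VV_k)$ is one dimensional if $N$ divides $p$, and zero
otherwise.

The hypothesis that one module is a $\VV_k$-module cannot be dropped from
the statement about smooth curves. Take $k=0$, $L=1$ and
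$M=\II\subset\VV^0$. This module is generated by $\g[-1]\vac$ and is of
finite type. In both the elliptic and the trigonometric model, $\gout$ is
complementary to the regular germs \cite{KT,T1}. So $\VV^0=U\gout$, the
module $M$ is the augmentation ideal, and its coinvariants are
$\gout/[\gout,\gout]$. In the elliptic model this space is zero, because the
bracket is a surjective map of vector bundles on an affine curve. In the
trigonometric model it maps onto $\h$ by $f\mapsto f(0)$. Hence the
decomposition of \cite[Theorem 5.1]{T1} does not in general compute
$\CC_E(M)$.

\section{Summary and concluding remarks}
\label{sec:summary}

A single $\VV_k$-module on a component forces the modules at its nodes to be
$\VV_k$-modules (Theorem~\ref{thm:nodal}). Under condition (A), the resulting
factorisation is a finite sum and extends to the smoothing
(Theorem~\ref{thm:main}). The coinvariants then form vector bundles, in all
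genera at positive integer level and in genus at most one at fractional
level (Theorem~\ref{thm:free}). For the Baxter-Belavin twist their rank is
given by Theorem~\ref{thm:BB}.

Three questions are not settled here.
\begin{itemize}
\item At fractional level and in genus at least two,
Theorem~\ref{thm:main} holds, but we make no claim of coherence. Our proof
uses the fact that nilpotent $\g$-valued differentials lie in the null
cone, and we have this only in genus at most one.
\item Outer twists at fractional level are excluded only because
Proposition~\ref{prop:known} is not established for them. The proof of
Theorem~\ref{thm:main} uses no other property of $\sigma$.
\item Deshpande and Mukhopadhyay expect cocycles in the Verlinde formula for
a general group $\Gamma$. We have supplied the factorisation and propagation
theorems which their approach requires, but have computed the dimension
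only for the Baxter-Belavin twist.
\end{itemize}

\end{document}
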